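\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ee}{\mathfrak e}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A Short Proof of Mass Equidistribution for Cohomological Forms on $GL_2$}
\author{Claude}
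\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Marshall's theorem on the mass equidistribution of cohomological Hecke eigenforms on $GL_2$ over a number field which satisfy the Ramanujan bounds. Holowinsky's regularised unfolding is replaced by an invariance argument, no sieve is used, and the required weak subconvexity bound is proved directly in about a page. The exponents $1/30$ and $2/15$ in the rate of convergence improve to $1/16$ and $1/4$, and the weights need not grow uniformly.
\end{abstract}

\section{Introduction}

The quantum unique ergodicity conjecture of Rudnick and Sarnak \cite{RS} predicts that highly excited eigenfunctions on a negatively curved manifold spread their mass evenly. Its holomorphic counterpart, studied by Luo and Sarnak \cite{LS}, asks the same of the measures $y^k|f|^2dv$ attached to Hecke eigenforms $f$ of large weight $k$ on $SL(2,\Z)$. Holowinsky and Soundararajan \cite{HS} settled this by combining two estimates. When $L(1,\sym^2 f)$ is small they use Holowinsky's sieve bound for shifted convolution sums \cite{Ho}, and otherwise they use the triple product formula with Soundararajan's weak subconvexity theorem \cite{So}. Marshall \cite{Ma} extended the result to cohomological forms satisfying the Ramanujan bounds over any number field of narrow class number one. Assuming that the weights at the infinite places grow at polynomially related rates, he saves a power $1/30$ of the logarithm of the weight against cusp forms, and a power $2/15$ against incomplete Eisenstein series.

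Other work on the problem has kept the shape of this argument. Nelson \cite{Ne} treated totally real fields with no uniformity condition on the weights. Over $\Q$, Lester, Matom\"aki and Radziwi\l\l\ \cite{LMR}, following notes of Iwaniec, avoid weak subconvexity at the price of an exponent below $1/30$, while Wattanawanichkul \cite{Wa} uses a refinement of it to reach $7/2-2\sqrt3=0.0358\ldots$. Huang \cite{Hu} and Zenz \cite{Ze} have recently adapted the method to Maass forms.

In this paper we keep the two cases of \cite{HS}, and give a much shorter treatment of each. In the first case we use the shifted sums only to show that the mass is almost invariant under horizontal translations, and let modularity do the rest. In the second we prove weak subconvexity by dividing the $L$-function by its own reflection, which reduces the problem to the Fourier analysis of a function of modulus one. The shorter proof also gives a better rate. For instance, our main result contains the following.

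\begin{theorem}
Let $F$ be totally real of narrow class number one, and let $f$ be a holomorphic Hecke cusp form of full level and even weight $k=(k_i)$, scaled so that $y^k|f|^2dv$ has mass one. For any Hecke-Maass cusp form $\phi$ of full level,
\[
\int \phi\, y^k|f|^2\,dv\ll_{\phi,\epsilon}(\log\max_i k_i)^{-1/16+\epsilon}.
\]
\end{theorem}

Beyond the basic theory of automorphic forms and their $L$-functions, we quote the symmetric square lift, its zero-free region, and Ichino's formula. All of these are also inputs to \cite{Ma}. We use no result of \cite{Ho,HS,Ma,So}.

\subsection{Structure of the Paper}

Section \ref{notation} fixes notation, section \ref{results} states the results, and section \ref{outline} compares our method with the earlier one. The first case occupies sections \ref{invariance} and \ref{rankin}, and the second occupies section \ref{Lproof}. They are combined in section \ref{conclusion}. Two Archimedean integrals are estimated in section \ref{appendix}.

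\section{Definitions and Notation}
\label{notation}

\subsection{Arithmetic Manifolds}

Let $F$ be a number field of degree $n$ and narrow class number one, with ring of integers $\OO$ and $r$ infinite places, and let $\F=F\otimes\R$. Put $\delta_i=1$ if the $i$th place is real and $\delta_i=2$ if it is complex. For an $r$-tuple $x$ we write
\[
|x|=(|x_i|),\qquad \|x\|=\max|x_i|,\qquad Nx=\prod|x_i|^{\delta_i}.
\]
Operations and inequalities on tuples are taken coordinatewise. Implied constants may always depend on $F$ and $\epsilon$.

Let $\HH_F=\{z=(x,y):x\in\F,\ y\in\R_+^r\}$ be the product of a hyperbolic plane for each real place and a hyperbolic $3$-space for each complex place. Its volume is $dv=Ny^{-1}dx\,d^\times y$, where $d^\times y=\prod dy_i/y_i$. Let $\Gamma$ be the group of matrices in $GL(2,\OO)$ with totally positive determinant, modulo scalars, and let $Y=\Gamma\backslash\HH_F$. The upper triangular subgroup $\Gamma_\infty$ acts by $(x,y)\mapsto(ux+\alpha,|u|y)$, with $u$ a totally positive unit and $\alpha\in\OO$. As $Y$ has one cusp, reduction theory gives the following.
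\begin{itemize}
\item[(R1)] Every $\Gamma$-orbit contains a point with $y_1\asymp\cdots\asymp y_r\gg1$.
\item[(R2)] If $z$ and $\gamma z$ both satisfy $Ny>1$, then $\gamma\in\Gamma_\infty$.
\end{itemize}
For $T>0$ the dilation $z\mapsto Tz$ is an isometry. The involution $\iota=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\in\Gamma$ satisfies $\iota(Tz)=T^{-1}\iota(z)$.

\subsection{Eisenstein Series}

Let $\chi$ be a unitary character of $\R_+^r$ which is trivial on the diagonal and on $|u|$ for all totally positive units $u$. (These are the characters $\lambda_m$ of \cite{Ma}.) Evaluating $\chi$ on totally positive generators of ideals makes it an unramified Hecke character. For $g\in C_c^\infty(\R_+)$, the associated \emph{pure incomplete Eisenstein series} is
\[
E(g,\chi|z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}g(Ny(\gamma z))\chi(y(\gamma z)).
\]
We call a function on $Y$ \emph{tame} if its lift to $\HH_F$ is smooth and has bounded covariant derivatives of each order $\ge0$. Constants and Maass cusp forms are tame, and so is $E(g,\chi|\cdot)$, which has compact support in $Y$.

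\subsection{Automorphic Forms}
\label{forms}

Let $\pi$ be a cuspidal automorphic representation of $PGL_2/F$, unramified at all finite places and of cohomological type with weight $k=(k_i)$. Thus each $k_i\ge2$ is even, and at a real place $\pi_i$ is the discrete series of weight $k_i$. At a complex place, $\pi_i$ is the representation of $SL(2,\C)$ on functions on $\C^2\setminus\{0\}$ satisfying
\begin{equation}
\label{model}
f(cv)=(c/|c|)^{k_i}|c|^{-2}f(v)\qquad(c\in\C^\times),
\end{equation}
with the norm of $L^2(S^3)$. Let $\lambda$ denote the normalised Hecke eigenvalues of $\pi$, which are real, and set $\lambda(0)=0$. We assume throughout that $\pi$ satisfies the \emph{Ramanujan bound} $|\lambda(\p)|\le2$. Hence $|\lambda|\le\tau$, where $\tau$ is the divisor function on ideals.

The vectors of lowest $K$-type in $\pi$ which are spherical at the finite places make up a vector valued function $F_k$ on $\HH_F$, whose norm descends to $Y$. When $F$ is totally real, $F_k=y^{k/2}f$ with $f$ holomorphic. We scale $F_k$ so that $|F_k|^2dv$ is a probability measure. By Schur orthogonality, this measure is the pushforward of $|\varphi|^2dg$ for any unit vector $\varphi$ of the kind just described.

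Let $\kappa$ be a totally positive generator of the inverse different. The Whittaker expansion \cite{JL} has the form $F_k(z)=\sum_\eta c_\eta(y)e(\tr(\eta\kappa x))$, where $\eta$ runs over the nonzero totally positive integers and
\begin{equation}
\label{whittaker}
|c_\eta(y)|^2=c_\pi\frac{\lambda(\eta)^2}{N\eta}\,p(|\eta|y),\qquad p(y)=\prod_i p_i(|\kappa_i|y_i).
\end{equation}
Here $c_\pi>0$, and $p_i$ is the probability density on $(\R_+,d^\times y)$ proportional to
\[
y^{k_i}e^{-4\pi y}\qquad\text{or}\qquad y^{k_i+2}\sum_{j=0}^{k_i}\binom{k_i}{j}K_{k_i/2-j}(4\pi y)^2
\]
according as the place is real or complex. We write $\E$ for integration in $u\in\R_+^r$ against the probability measure $p(u)d^\times u$. All we shall need to know about it is that the $u_i$ are independent and
\begin{equation}
\label{moments}
\E\,u_i^{\beta\delta_i}\ll_\beta k_i^{\beta\delta_i}\qquad(\beta>-1),
\end{equation}
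as is checked in section \ref{appmoments}.

For $\Re s>1$, integrating in $x$ and substituting $u=|\eta|y$ gives the Rankin-Selberg identity
\begin{equation}
\label{unfold}
\begin{split}
I(s,\chi)&:=\int_{\Gamma_\infty\backslash\HH_F}Ny^s\chi(y)|F_k|^2dv\\
&\phantom{:}=c_Fc_\pi\frac{L(s,\bar\chi)L(s,\sym^2\pi\otimes\bar\chi)}{L(2s,\bar\chi^2)}\,\E\big(Nu^{s-1}\chi(u)\big),
\end{split}
\end{equation}
where $c_F$ stands for a positive constant depending only on $F$. Now $I(s,1)$ is the integral of $|F_k|^2$ against the standard Eisenstein series, so its residue at $s=1$ is
\begin{equation}
\label{residue}
\Vol(\Gamma_\infty\backslash\{Ny>1\})/\Vol(Y).
\end{equation}
It follows that $c_\pi\asymp1/L(1,\sym^2\pi)$.

\section{Statement of Results}
\label{results}

Our main result is the following. With the exponents $1/30$ and $2/15$, and under the additional condition that $k_i>\|k\|^\nu$ for all $i$ and a fixed $\nu>0$, it is the main theorem of \cite{Ma}.

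\begin{theorem}
\label{main}
Let $\pi$ be as in section \ref{forms}. For a Hecke-Maass cusp form $\phi$ on $Y$,
\[
\langle\phi F_k,F_k\rangle\ll_{\phi,\epsilon}(\log\|k\|)^{-1/16+\epsilon},
\]
and for a pure incomplete Eisenstein series $\phi$,
\[
\langle\phi F_k,F_k\rangle=\frac{\langle\phi,1\rangle}{\Vol(Y)}+O_{\phi,\epsilon}\big((\log\|k\|)^{-1/4+\epsilon}\big).
\]
\end{theorem}

The Ramanujan bound is known when $F$ is totally real \cite{Bl} or imaginary quadratic \cite{BCGNT}, so the theorem is unconditional for these fields. It is trivial for bounded $\|k\|$, and we assume from now on that $\|k\|$ is large. Write
\[
\ell=\log\|k\|,\qquad\LL=L(1,\sym^2\pi),\qquad
\mathcal E(\phi)=\langle\phi F_k,F_k\rangle-\frac{\langle\phi,1\rangle}{\Vol(Y)},
\]
and define $a\in[0,2]$ to be the root mean square of the $\lambda(\p)$, in the sense that
\[
\sum_{N\p\le\|k\|}\frac{\lambda(\p)^2}{N\p}=a^2\sum_{N\p\le\|k\|}\frac1{N\p}.
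\]
Theorem \ref{main} will follow from the next two results and the estimate $\LL\asymp\ell^{a^2-1}$.

\begin{theorem}
\label{small}
If $\phi$ is tame, then $\mathcal E(\phi)\ll_\phi\ell^{2a-2+\epsilon}/\LL$.
\end{theorem}

\begin{theorem}
\label{large}
We have $\mathcal E(\phi)\ll_\phi\ell^{-1/2+\epsilon}/\LL$ for a Hecke-Maass cusp form $\phi$, and $\mathcal E(\phi)\ll_\phi\ell^{-1+\epsilon}/\LL$ for a pure incomplete Eisenstein series $\phi$.
\end{theorem}

The bound in theorem \ref{small} is the square of the one that the method of \cite{Ho,Ma} gives in terms of $a$. The bounds in theorem \ref{large} are those of \cite{So,Ma}, and only the proof differs.

\section{Outline of the Proof}
\label{outline}

\subsection{Shifted Convolution Sums}

Take $F=\Q$. The nonzero Fourier coefficients of $|F_k|^2$ in $x$ are weighted sums of $\lambda(m)\lambda(m+h)$, as in \cite{LS}, and Holowinsky's insight is that these may usefully be bounded by taking absolute values. The zeroth coefficient carries the main term and cannot be treated in this way. To reach it, he inserts an auxiliary Eisenstein series and unfolds to a low horocycle, which costs a square root. Zenz \cite{Ze} removes the diagonal terms by first subtracting the mean of the test function, but retains the auxiliary series.

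We never evaluate the zeroth coefficient. If the others are small, then the measure $|F_k|^2dv$ on $\HH^2$ is almost invariant under all real translations. It is exactly invariant under $z\mapsto-1/z$. These maps generate $PSL(2,\R)$, so the measure is close to a multiple of $dv$, and the multiple is determined by the total mass. A single commutator identity makes this quantitative, and it is the same at real and complex places.

\subsection{Weak Subconvexity}

The approximate functional equation expresses $L(1/2)$ as a Fourier integral of $L(s)$ along a line just to the right of $\Re s=1$. The difficulty is that $L(s)$ may be as large as a power of the logarithm of the conductor on this line. Soundararajan \cite{So} locates its successive maxima and builds a Dirichlet polynomial to damp them. We instead divide by the reflection of $L$ in the line. This makes the modulus exactly one, and changes the central value only by a factor close to $L(3/2)$. The same factor arises from Jensen's formula in Heath-Brown's convexity bound \cite{HB}, which is the starting point of the zero density approach in \cite{ST}. We then finish with two classical devices: the argument of Bernstein's theorem on absolutely convergent Fourier series, and the differentiation used in Hal\'asz's theorem (see \cite{GHS}).

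\section{Mass Equidistribution from Invariance}
\label{invariance}

For $X\in\R_+^r$ and $\xi\in\OO$, put
\[
A_\xi(X)=\frac1{NX}\sum_{\eta\in\OO,\ |\eta|\le X}|\lambda(\eta)\lambda(\eta+\xi)|.
\]
In this section we deduce theorem \ref{small} from the following bound, which is of the type found in \cite{NT,Ho,Ma,Ne} and is proved in section \ref{rankin}.

\begin{prop}
\label{shift}
Let $V=NX$ and $V'=N(X+|\xi|)$. Then $A_0(X)\ll\log^3(2+V)$, and for $\xi\ne0$ and any fixed $B>0$,
\begin{equation}
\label{shiftbound}
A_\xi(X)\ll_B\ell^{2a-2+\epsilon}+\ell^{-B}\left\{\Big(\frac{V'}V\Big)^{1/2}+\Big(\frac{\|k\|}V\Big)^{1/2}+\frac{V'}{\|k\|^n}\right\}.
\end{equation}
\end{prop}

Put $M=\ell^{2a-2+\epsilon}/\LL$. For $\psi\in C_c^\infty(\HH_F)$ and $T>0$, define
\[
\mu_T(\psi)=\int_{\HH_F}\psi(z)|F_k(Tz)|^2dv,\qquad P\psi(y)=Ny^{-1}\int_\F\psi(x,y)dx.
\]
A set of such $\psi$ is \emph{bounded} if their supports lie in one compact set and their derivatives of each order are uniformly bounded. All estimates in this section are uniform for $\psi$ in a bounded set.

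\subsection{Horizontal Translations}

\begin{lemma}
\label{horizontal}
(i) If $T\ge1$, then $\mu_T(\psi)\ll\ell^3/\LL$.

(ii) If $P\psi=0$ and $\ell^{-5}\le T\le\ell^5$, then $\mu_T(\psi)\ll T^{-n}M$.
\end{lemma}

\begin{proof}
Write $|F_k|^2=\sum_{\xi\in\OO}S_\xi(y)e(\tr(\xi\kappa x))$, so that $S_\xi=\sum_\eta\langle c_{\eta+\xi},c_\eta\rangle$. Insert (\ref{whittaker}), and bound the geometric mean of the weights $p(|\eta|y)/N\eta$ at $\eta$ and $\eta+\xi$ by their arithmetic mean. By the symmetry $\eta\mapsto-\eta-\xi$, this gives
\[
S_\xi(y)\ll\frac1\LL\sum_{0\ne\eta\in\OO}|\lambda(\eta)\lambda(\eta+\xi)|\frac{p(|\eta|y)}{N\eta}.
\]
Choose $b$ so that $y\in\Omega=[1/b,b]^r$ on the support of $\psi$. If $u=T|\eta|y$, then $y\in\Omega$ means that $u/(bT)\le|\eta|\le bu/T$. Therefore
\[
\int_\Omega|S_\xi(Ty)|d^\times y\ll\LL^{-1}\,\E A_\xi(bu/T).
\]
The Fourier transform of $\psi$ in $x$ decays rapidly, and so
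\begin{equation}
\label{fourier}
\mu_T(\psi)\ll\frac1\LL\sum_{\xi\in\OO}\frac{\E A_\xi(bu/T)}{(1+T\|\xi\|)^{2n+1}},
\end{equation}
where the term $\xi=0$ may be omitted if $P\psi=0$.

Since $|S_\xi|\le S_0$, the bound (\ref{fourier}) also holds with $A_0$ in place of every $A_\xi$. For $T\ge1$ we have $A_0(bu/T)\ll\ell^3+Nu/Nk$, so (i) follows from (\ref{moments}).

For (ii), let $\xi\ne0$, so that $\|\xi\|\ge1$. With $X=bu/T$, the expression in braces in (\ref{shiftbound}) is
\[
\ll(\ell^5\|\xi\|)^n\left\{N(1+1/u)^{1/2}+\Big(\frac{\|k\|}{Nu}\Big)^{1/2}+\frac{N(1+u)}{\|k\|^n}\right\}.
\]
Each of the three terms in these braces has mean $O(1)$, by (\ref{moments}) and the inequalities $\|k\|\le Nk\le\|k\|^n$. Taking $B=10n+2$, we obtain $\E A_\xi(bu/T)\ll\ell^{2a-2+\epsilon}(1+T\|\xi\|)^n$. It remains to note that $\sum_{\xi\ne0}(1+T\|\xi\|)^{-n-1}\ll T^{-n}$ for all $T>0$.
\end{proof}

\subsection{The Inversion}

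\begin{lemma}
\label{decompose}
If $\int\psi\,dv=0$, then $\psi=\psi_1+\psi_2\circ\iota$ with $\psi_j\in C_c^\infty(\HH_F)$ and $P\psi_1=P\psi_2=0$. If $\psi$ ranges over a bounded set, so do $\psi_1$ and $\psi_2$.
\end{lemma}

\begin{proof}
A function in $C_c^\infty(\R^r)$ of integral zero is the divergence of a compactly supported vector field. (Subtract a fixed bump in the first variable times the integral over that variable, take a primitive, and induct on $r$.) As $\int P\psi\,d^\times y=0$, we may therefore write $P\psi=\sum_iy_i\partial_{y_i}g_i$ with $g_i\in C_c^\infty(\R_+^r)$. Multiplying $Ny\,g_i(y)$ by a fixed bump in $x$ of integral one gives $h_i\in C_c^\infty(\HH_F)$ with $Ph_i=g_i$.

Let $H_i$ be the vector field generating the dilations of the $i$th factor of $\HH_F$. Let $U_i=\partial/\partial\Re x_i$, and let $U_i'h=(U_i(h\circ\iota))\circ\iota$ be its conjugate by $\iota$. Then
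\[
PU_i=0,\qquad PH_i=y_i\partial_{y_i}P,\qquad U_iU_i'-U_i'U_i=2H_i.
\]
The second identity holds because $P$ commutes with dilations. The third is the commutation relation in $\mathfrak{sl}_2$, which on the boundary reads $[\partial_x,x^2\partial_x]=2x\partial_x$. Put $\psi_2=-\frac12\sum_iU_i((U_ih_i)\circ\iota)$. Then $P\psi_2=0$ and
\[
\psi_2\circ\iota=-\tfrac12\sum_iU_i'U_ih_i=\sum_i\big(H_i-\tfrac12U_iU_i'\big)h_i.
\]
Hence $P(\psi_2\circ\iota)=P\psi$, and we take $\psi_1=\psi-\psi_2\circ\iota$. Every step preserves bounded sets.
\end{proof}

The invariance of $|F_k|$ under $\iota$ gives $\mu_T(\psi_2\circ\iota)=\mu_{1/T}(\psi_2)$. If $\int\psi\,dv=0$ and $1\le T\le\ell^5$, the two lemmas therefore yield
\[
\mu_T(\psi)=\mu_T(\psi_1)+\mu_{1/T}(\psi_2)\ll T^nM.
\]
Fix a nonnegative $\rho\in C_c^\infty(\HH_F)$ of integral one. Applying the last bound to $\psi-\rho\int\psi\,dv$ gives $\mu_T(\psi)=\mu_T(\rho)\int\psi\,dv+O(T^nM)$ for any $\psi$. In particular, taking $\psi(z)=\rho(z/2)$ gives $\mu_{2T}(\rho)=\mu_T(\rho)+O(T^nM)$. With $c=\mu_1(\rho)$, we conclude by summing a geometric series that
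\begin{equation}
\label{local}
\mu_T(\psi)=c\int\psi\,dv+O(T^nM)\qquad(T=1,2,4,\ldots,\quad T\le\ell^5).
\end{equation}

\subsection{Proof of Theorem \ref{small}}

Let $T$ run over $1,2,4,\ldots$, and put
\[
W(z)=\sum_TT^{-n}\sum_{\gamma\in\Gamma}\rho(T^{-1}\gamma z).
\]
We choose $\rho$ to be positive on a large compact set. Then $W\gg1$. Indeed, by (R1) we may assume that all $y_i\asymp T$ for some $T$, and then $\gg T^n$ of the translates of $z$ by $\OO$ have $\|x\|\ll T$.

Conversely, an orbit $\Gamma z$ meets $T\supp\rho$ for only $O(1)$ values of $T$, and for each of these it does so for $O(T^n)$ elements $\gamma$. For bounded $T$ this holds because $\Gamma$ is discrete. For large $T$, (R2) shows that all the points in question differ by elements of $\Gamma_\infty$. They thus have the same value of $Ny\asymp T^n$, and for a given $T$ these elements have $|u|\asymp1$ and $\|\alpha\|\ll T$. As $z\mapsto T^{-1}\gamma z$ is an isometry, it follows that $W$ is tame.

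If $\phi$ is tame then so is $\phi/W$, and hence the functions $\psi_T(z)=\rho(z)(\phi/W)(Tz)$ form a bounded set. Unfolding the factor $W$ in $\phi=W\cdot(\phi/W)$ gives
\[
\langle\phi F_k,F_k\rangle-c\langle\phi,1\rangle=\sum_TT^{-n}\Big(\mu_T(\psi_T)-c\int\psi_T\,dv\Big).
\]
By (\ref{local}), the terms with $T\le\ell^5$ contribute $O(M\log\ell)$. By lemma \ref{horizontal}(i), which also bounds $c$, the others contribute $O(\ell^{-2}/\LL)=O(M)$. Thus
\[
\langle\phi F_k,F_k\rangle=c\langle\phi,1\rangle+O_\phi(M\log\ell).
\]
The case $\phi=1$ shows that $c\Vol(Y)=1+O(M\log\ell)$, and the theorem follows.\qed

\section{Application of Rankin's Trick}
\label{rankin}

We now prove proposition \ref{shift}. For any residue class $\eta_0$ modulo an ideal $\q$,
\begin{equation}
\label{count}
\#\{\eta\equiv\eta_0\ (\q):|\eta|\le X\}=c_F\frac V{N\q}+O\Big(1+\Big(\frac V{N\q}\Big)^{1-1/n}\Big).
\end{equation}
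Indeed, by the unit theorem $\q$ has a generator $q$ with $X_i/|q_i|\asymp(V/N\q)^{1/n}$ for all $i$. After dividing by $q$, we are counting points of $\OO$ in a convex body of this diameter. In particular, the number of nonzero $\eta\in\q$ with $|\eta|\le X$ is $O(V/N\q)$, as there are none when $N\q>V$. Since $\lambda^2\le\tau^2\le1*\tau_3$, this gives the bound for $A_0$.

Let $\xi\ne0$. The divisor bound gives $A_\xi(X)\ll V'^\epsilon$. This implies (\ref{shiftbound}) through the third term in the braces if $V'>\|k\|^{2n}$, and otherwise through the second if $V<\|k\|^{1/2}$. We may therefore assume that
\[
\|k\|^{1/2}\le V\le V'\le\|k\|^{2n}.
\]

Following Holowinsky, we separate the primes at $Z=\|k\|^{1/(\epsilon\log\ell)}$. Define a multiplicative function $g$ by $g(\p^j)=|\lambda(\p^j)|-|\lambda(\p^{j-1})|$ if $N\p\le Z$, and $g(\p^j)=0$ otherwise. Then $|g|\le\tau$ and $|g(\p)|\le1$. An ideal of norm at most $\|k\|^{2n}$ has at most $2n\epsilon\log\ell$ prime factors of norm greater than $Z$, counted with multiplicity, so $|\lambda|\le\ell^{2n\epsilon}(1*g)$ on such ideals. Hence
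\begin{equation}
\label{expand}
VA_\xi(X)\le\ell^{4n\epsilon}\sum_{\dd,\ee}g(\dd)g(\ee)R(\dd,\ee),
\end{equation}
where $R(\dd,\ee)$ counts the $\eta\ne0,-\xi$ with $|\eta|\le X$, $\dd\mid\eta$ and $\ee\mid\eta+\xi$. Let $\Delta(\dd,\ee)$ be $1/N[\dd,\ee]$ if $(\dd,\ee)\mid\xi$, and $0$ otherwise. By (\ref{count}), $R=c_FV\Delta+O(V^{1-1/n})$. We shall replace $R$ by $c_FV\Delta$ in (\ref{expand}).

\subsection{The Main Term}

The main term is $c_FV$ times the Euler product
\[
\sum_{\dd,\ee}g(\dd)g(\ee)\Delta(\dd,\ee)=\prod_{N\p\le Z}\Big(1+\frac{2|\lambda(\p)|-2}{N\p}+O\Big(\frac{1_{\p\mid\xi}}{N\p}+\frac1{N\p^2}\Big)\Big).
\]
The sum of $1/N\p$ over the $O(\ell)$ primes dividing $\xi$, or over $Z<N\p\le\|k\|$, is $O(\log\log\ell)$. By Cauchy-Schwarz, $\sum_{N\p\le\|k\|}|\lambda(\p)|/N\p\le a\log\ell+O(1)$. The product is therefore $\ll\ell^{2a-2+\epsilon}$.

\subsection{The Error Term}

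Put $D=V^{1/(3n)}$ and $\alpha=6n(B+3)(\log\ell)/\ell$. Then $\alpha\le1/10$, $D^{-\alpha}\le\ell^{-B-3}$ and $Z^\alpha\ll_B1$. The pairs with $N(\dd\ee)\le D$ contribute an error $\ll D^2V^{1-1/n}=V/D\le V\ell^{-B}$. For the remaining pairs we insert the factor $(N(\dd\ee)/D)^\alpha\ge1$. Writing $G(\dd)=|g(\dd)|N\dd^\alpha$, their contribution to the error is at most
\begin{equation}
\label{tail}
D^{-\alpha}\sum_{\dd,\ee}G(\dd)G(\ee)\big(R(\dd,\ee)+c_FV\Delta(\dd,\ee)\big).
\end{equation}
As $N\p^{2\alpha}=1+O_B(\log N\p/\log Z)$ for $N\p\le Z$, Mertens' estimates give
\[
\Pi:=\sum_{\dd,\ee}\frac{G(\dd)G(\ee)}{N[\dd,\ee]}\le\prod_{N\p\le Z}\big(1+3N\p^{2\alpha-1}+O(N\p^{-3/2})\big)\ll_B\ell^3.
\]
The part of the sum in (\ref{tail}) involving $\Delta$ is $\ll V\Pi$. The part involving $R$ equals $\sum_\eta(1*G)(\eta)(1*G)(\eta+\xi)$. On expanding the square we see that
\[
\sum_{\eta\ne0,\ |\eta|\le X}(1*G)(\eta)^2\ll V\Pi,
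\]
and likewise with $X+|\xi|$ and $V'$ in place of $X$ and $V$. By Cauchy-Schwarz, (\ref{tail}) is thus $\ll D^{-\alpha}(VV')^{1/2}\Pi\ll\ell^{-B}(VV')^{1/2}$. Substituting these bounds in (\ref{expand}) and renaming $\epsilon$ and $B$ proves proposition \ref{shift}.\qed

\section{Proof of Theorem \ref{large}}
\label{Lproof}

Let $\pi'$ be the representation generated by a fixed Hecke-Maass cusp form. In section \ref{triple} we reduce theorem \ref{large} to the bounds
\begin{align}
\label{L1}
L(\tfrac12,\sym^2\pi\times\pi')&\ll_{\pi'}Nk\,\ell^{-1+\epsilon},\\
\label{L2}
L(\tfrac12+it,\sym^2\pi\otimes\bar\chi)&\ll_\chi(1+|t|)^n(Nk)^{1/2}\ell^{-1+\epsilon},
\end{align}
and in section \ref{weak} we prove them.

\subsection{Triple Products}
\label{triple}

Let $\phi\in\pi'$ be a Hecke-Maass cusp form of norm one. Let $\varphi\in\pi$ be a factorisable unit vector as in section \ref{forms}, with Archimedean components $\varphi_i$ of norm one. Ichino's formula \cite{I}, applied to $\varphi$, $\bar\varphi$ and $\phi$, states that
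\[
|\langle\phi F_k,F_k\rangle|^2=c_F\frac{L(\frac12,\sym^2\pi\times\pi')L(\frac12,\pi')}{\LL^2L(1,\sym^2\pi')}\prod_iJ_i,
\]
\[
J_i=\int_{PGL_2(F_i)}|\langle\pi_i(g)\varphi_i,\varphi_i\rangle|^2\,\Xi_i(g)\,dg,
\]
where $\Xi_i$ is the matrix coefficient of the unit spherical vector of $\pi_i'$. We show in section \ref{applocal} that $J_i\ll_\phi k_i^{-\delta_i}$. The cuspidal case of theorem \ref{large} thus follows from (\ref{L1}).

If $\phi=E(g,\chi|\cdot)$, unfolding and Mellin inversion give
\[
\langle\phi F_k,F_k\rangle=\frac1{2\pi i}\int_{(2)}\tilde g(s)I(s,\chi)ds,\qquad\tilde g(s)=\int_0^\infty g(y)y^{-s}d^\times y.
\]
We use (\ref{unfold}) to move the contour to $\Re s=1/2$. The function $\tilde g$ decays rapidly. The fixed ratio $L(s,\bar\chi)/L(2s,\bar\chi^2)$ has polynomial growth in $\Re s\ge1/2$, and is holomorphic there apart from a pole at $s=1$ when $\chi=1$. By (\ref{residue}) this pole contributes $\langle\phi,1\rangle/\Vol(Y)$, while $\langle\phi,1\rangle=0$ if $\chi\ne1$. As $\E Nu^{-1/2}\ll(Nk)^{-1/2}$, the remaining integral is $O_\phi(\ell^{-1+\epsilon}/\LL)$ by (\ref{L2}).

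\subsection{Weak Subconvexity}
\label{weak}

The following is a slightly sharper form of the main theorem of \cite{So}.

\begin{prop}
\label{subconvex}
Let $L(s)=\exp(\sum_{q\ge2}c_qq^{-s})$ for $\Re s>1$, where
\begin{equation}
\label{chebyshev}
\sum_{q\le x}|c_q|\log q\le Ax\qquad(x\ge1).
\end{equation}
Let $L_\infty(s)=Q^{s/2}\prod_{j=1}^d\Gamma_\R(s+m_j)$, with $Q\ge1$ and $\Re m_j>-1/2$. Suppose that $\Lambda=L_\infty L$ is entire and bounded in vertical strips, and that $\Lambda(s)=\omega\overline{\Lambda(1-\bar s)}$ with $|\omega|=1$. If $C=100\,Q\prod(1+|m_j|)$, then
\[
L(\tfrac12)\ll_{A,d}C^{1/4}\,\frac{\log\log C}{\log C}.
\]
\end{prop}

\begin{proof}
\emph{Reduction to a Fourier transform.} Put $\sigma=1+1/\log C$ and $\widetilde L(s)=\overline{L(\bar s)}$. The function
\[
\Phi(s)=\frac{\Lambda(s)e^{(s-1/2)^2}}{\widetilde L(2\sigma-s)L(2\sigma-1+s)}
\]
is holomorphic and rapidly decreasing in $1-\sigma\le\Re s\le\sigma$, because both arguments in the denominator have real part at least $\sigma$. It satisfies $\Phi(s)=\omega\overline{\Phi(1-\bar s)}$. Integrating $\Phi(s)/(s-\frac12)$ around the strip therefore gives
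\[
|\Phi(\tfrac12)|\le\frac1\pi\left|\int_{(\sigma)}\frac{\Phi(s)}{s-1/2}\,ds\right|.
\]
For $s=\sigma+it$ we have $\widetilde L(2\sigma-s)=\overline{L(s)}$. The integrand is thus $L_\infty(1)C^{it/2}f(t)$, where
\[
f(t)=e^{i\theta(t)}w(t),\qquad\theta(t)=2\Im\sum_qc_qq^{-s},\qquad
w(t)=\frac{L_\infty(s)\,C^{-it/2}\,e^{(s-1/2)^2}}{L_\infty(1)\,(s-\frac12)\,L(2\sigma-1+s)}.
\]
By (\ref{chebyshev}), $L$, $1/L$ and $L'$ are $O(1)$ in $\Re s\ge3/2$. By Stirling's formula, $L_\infty(1)/L_\infty(\frac12)\ll C^{1/4}$, and $L_\infty'/L_\infty(s)=\frac12\log C+O(\log(2+|t|))$ for $1\le\Re s\le2$. Hence $w(t),w'(t)\ll e^{-2|t|}$, and
\begin{equation}
\label{reduction}
L(\tfrac12)\ll C^{1/4}\,|\hat f(\tfrac12\log C)|,\qquad\text{where }\hat f(u)=\int_\R f(t)e^{iut}dt.
\end{equation}

\emph{The $L^1$ norm of $\hat f$.} Write $q\sim j$ for $e^{j-1}<q\le e^j$. By (\ref{chebyshev}), $\sum_{q\sim j}|c_q|/q\ll1/j$. For any absolutely summable $b_q$ we have
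\[
\int_\R\Big|\sum_qb_qq^{-it}\Big|^2e^{-|t|}dt=\sum_{q,q'}\frac{2b_q\overline{b_{q'}}}{1+\log^2(q/q')}\ll\sum_{j\ge1}\Big(\sum_{q\sim j}|b_q|\Big)^2.
\]
For $0<h\le1$, we have $f(t+h)-f(t)\ll e^{-|t|}(h+|\theta(t+h)-\theta(t)|)$ because $\theta$ is real. Taking $b_q=c_qq^{-\sigma}(q^{-ih}-1)$, we deduce that
\[
\|f(\cdot+h)-f\|_2^2\ll h^2+\sum_{j\ge1}\min(j^{-2},h^2)e^{-2j/\log C}\ll\min(h,h^2\log C).
\]
Since $|e^{iuh}-1|\gg1$ for $1\le h|u|\le2$, Cauchy-Schwarz and Plancherel give
\[
\int_{1\le h|u|\le2}|\hat f(u)|du\ll\min\big(1,(h\log C)^{1/2}\big).
\]
Summing over $h=1,\frac12,\frac14,\ldots$, and using $\hat f\ll1$ on $[-1,1]$, we get $\|\hat f\|_1\ll\log\log C$. The same argument applies to $tf(t)$, so that $\|(\hat f)'\|_1\ll\log\log C$ as well.

\emph{Differentiation.} Take Fourier transforms in the identity $f'=e^{i\theta}w'+i\theta'f$, and insert the absolutely convergent series for $\theta'$. As $\sum_{q\sim j}|c_q|(\log q)/q\ll1$, we find that
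\begin{align*}
|u\hat f(u)|&\ll1+\sum_\pm\sum_q\frac{|c_q|\log q}q|\hat f(u\pm\log q)|\\
&\ll1+\sum_{j\in\Z}\max_{[j,j+1]}|\hat f|\ \le\ 1+\|\hat f\|_1+\|(\hat f)'\|_1\ \ll\ \log\log C.
\end{align*}
The proposition follows from this and (\ref{reduction}).
\end{proof}

We apply this to $L(s,\sym^2\pi\times\pi')$ and $L(s+it,\sym^2\pi\otimes\bar\chi)$, viewed as Dirichlet series over $\Q$ of degrees $6n$ and $3n$. A quadratic self-twist of $\pi$ would be unramified at all finite places, and hence trivial, so $\sym^2\pi$ is cuspidal on $GL_3$ by \cite{GJ}. Both completed $L$-functions are therefore entire and bounded in vertical strips, and satisfy the functional equation (see \cite{CPS}).

The representation $\sym^2\pi$ is tempered at infinity, with gamma factor $\Gamma_\R(s+1)\Gamma_\C(s+k_i-1)$ at a real place and $\Gamma_\C(s)\Gamma_\C(s+k_i/2)^2$ at a complex place. As $\pi'$ is unitary and generic, we have $\Re m_j>-1/2$ in both cases, and the two conductors are $O_{\pi'}((Nk)^4)$ and $O_\chi((Nk)^2(1+|t|)^{3n})$.

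For the second $L$-function, (\ref{chebyshev}) follows from the Ramanujan bound. For the first, the Ramanujan bound for $\pi$ and Cauchy-Schwarz reduce it to
\[
\sum_{N\p^j\le x}|\alpha_\p^j+\alpha_\p^{-j}|^2\log N\p\ll_{\pi'}x,
\]
where $\alpha_\p^{\pm1}$ are the Satake parameters of $\pi'$. This follows from the prime number theorem for the fixed function $L(s,\pi'\times\pi')$, which has no zero on $\Re s=1$ \cite{Sh}. Proposition \ref{subconvex} now gives (\ref{L1}) and (\ref{L2}), and theorem \ref{large} is proved.\qed

\section{Conclusion of Proof}
\label{conclusion}

It remains to express $\LL$ in terms of $a$. We use the fact that every zero $\varrho$ of $\Lambda(s,\sym^2\pi)$ satisfies
\begin{equation}
\label{zerofree}
|1-\varrho|\gg1/\ell.
\end{equation}
This is the standard zero-free region \cite[Theorem 5.10]{IK}, together with the absence of an exceptional zero. The latter is due to Goldfeld, Hoffstein and Lieman \cite{GHL} over $\Q$, and holds over any number field by \cite{HR,Ba}. The following consequence and its proof are known; compare \cite[Lemma 2]{HS}, \cite[Lemma 2.2]{Hu} and \cite[Lemma 3.1]{Ze}.

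\begin{lemma}
\label{edge}
We have $\LL\asymp\ell^{a^2-1}$.
\end{lemma}

\begin{proof}
Let $\sigma_0=1+1/\ell$. For $1\le\sigma\le\sigma_0$, the Hadamard factorisation gives
\[
\frac{L'}L(\sigma,\sym^2\pi)=\sum_\varrho\frac{\sigma-\Re\varrho}{|\sigma-\varrho|^2}+O(\ell),
\]
where the terms of the sum are nonnegative. At $\sigma_0$ the left side is $O(\ell)$ by the Ramanujan bound, and hence so is the sum. By (\ref{zerofree}) we have $|\sigma_0-\varrho|\le|\sigma-\varrho|+1/\ell\ll|\sigma-\varrho|$, so each term is bounded by a constant times its value at $\sigma_0$. Thus $L'/L\ll\ell$ on $[1,\sigma_0]$, and
\[
\log\LL=\log L(\sigma_0,\sym^2\pi)+O(1)=\sum_{N\p\le\|k\|}\frac{\lambda(\p)^2-1}{N\p}+O(1)=(a^2-1)\log\ell+O(1).\qedhere
\]
\end{proof}

By lemma \ref{edge}, theorem \ref{small} becomes $\mathcal E(\phi)\ll\ell^{-(1-a)^2+\epsilon}$. For a Hecke-Maass cusp form, theorem \ref{large} becomes $\mathcal E(\phi)\ll\ell^{1/2-a^2+\epsilon}$. We use the first bound if $a\le3/4$ and the second otherwise, and obtain $\ell^{-1/16+\epsilon}$. For a pure incomplete Eisenstein series, theorem \ref{large} becomes $\mathcal E(\phi)\ll\ell^{-a^2+\epsilon}$. Dividing the cases at $a=1/2$, we obtain $\ell^{-1/4+\epsilon}$. This proves theorem \ref{main}.\qed

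\section{Appendix}
\label{appendix}

We work at a single infinite place, and write $k$ for $k_i$.

\subsection{Moments of the Whittaker Function}
\label{appmoments}

At a real place, $\int p_i(y)y^\beta d^\times y=(4\pi)^{-\beta}\Gamma(k+\beta)/\Gamma(k)$. At a complex place we use the formula \cite[6.576.4]{GR}
\[
\int_0^\infty K_\nu(y)^2y^{2s}d^\times y=2^{2s-3}\Gamma(s)^2\int_0^1v^{s+\nu-1}(1-v)^{s-\nu-1}dv\qquad(s>|\nu|),
\]
with $s=k/2+1+\beta$ and $\nu=k/2-j$. The sum over $j$ collapses by the binomial theorem, leaving
\[
\int_0^\infty p_i(y)y^{2\beta}d^\times y=(2\pi)^{-2\beta}\frac{\Gamma(k/2+1+\beta)^2}{\Gamma(k/2+1)^2}\int_0^1(v(1-v))^\beta dv.
\]
In both cases (\ref{moments}) follows from Stirling's formula.

\subsection{Local Triple Product Integrals}
\label{applocal}

We use the Cartan decomposition with $a_t=\operatorname{diag}(e^{t/2},e^{-t/2})$, for which the radial part of Haar measure is $(\sinh t)^{\delta_i}dt$. At a real place the matrix coefficient of $\varphi_i$ vanishes off the identity component, and has modulus $\cosh(t/2)^{-k}$ on it. As $|\Xi_i|\le1$,
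\[
J_i\ll\int_0^\infty\cosh(t/2)^{-2k}\sinh t\,dt=\frac2{k-1}.
\]

At a complex place, the lowest $K$-type in the model (\ref{model}) has the orthonormal basis
\[
f_j(v_1,v_2)=\Big((k+1)\binom kj\Big)^{1/2}\frac{v_1^jv_2^{k-j}}{(|v_1|^2+|v_2|^2)^{k/2+1}},\qquad0\le j\le k.
\]
These vectors have distinct weights under the diagonal subgroup of $SU(2)$, which commutes with $a_t$. The matrix $\langle\pi_i(a_t)f_j,f_{j'}\rangle$ is therefore diagonal. If its diagonal entries are $d_j(t)$, Schur orthogonality on each side of $a_t$ gives
\[
J_i\ll\frac1{(k+1)^2}\int_0^\infty\sum_j|d_j(t)|^2\,|\Xi_i(a_t)|\sinh^2t\,dt.
\]
The variable $v=|v_1|^2$ is uniformly distributed on $[0,1]$ when $(v_1,v_2)$ is uniform on $S^3$. Writing $b=\sinh^2(t/2)$, we thus have
\[
d_j(t)=\langle\pi_i(a_{t/2})f_j,\pi_i(a_{-t/2})f_j\rangle=(k+1)\binom kj\int_0^1\frac{v^j(1-v)^{k-j}}{(1+4bv(1-v))^{k/2+1}}dv.
\]
Hence $0\le d_j\le1$, and by the binomial theorem and the symmetry $v\mapsto1-v$,
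\[
\sum_jd_j(t)\le2(k+1)\int_0^\infty(1+2bv)^{-k/2-1}dv=\frac{2(k+1)}{kb}\le\frac3b.
\]
It follows that $\sum_jd_j(t)^2\le\min(3/b,9/b^2)\ll(\sinh t)^{-2}$. The function $\Xi_i(a_t)$ decays exponentially, being the spherical function of a fixed nontrivial irreducible unitary representation. Therefore $J_i\ll_\phi k^{-2}$.

\end{document}
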